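\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{cor}[theo]{Corollary}

\newcommand{\D}{\mathbb D}
\newcommand{\T}{\mathbb T}
\newcommand{\R}{\mathbb R}
\newcommand{\Tr}{\operatorname{Tr}_\Gamma}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\HB}{\mathcal B^s_{p,p}}
\newcommand{\Bes}{B^s_{p,p}(\Gamma)}
\newcommand{\En}{\mathcal E_{s,p;\Omega}}
\newcommand{\sn}[1]{[#1]_{\dot B^s_{p,p}(\Gamma)}}
\newcommand{\F}{\mathcal F}

\title{Harmonic Besov Traces on Rectifiable Curves\\ and an Isoperimetric Inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}

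\begin{document}
\maketitle

\begin{abstract}
For a side $\Omega\in\{\Omega_i,\Omega_e\}$ of a rectifiable Jordan curve $\Gamma$, and for $1<p<\infty$ and $0<s<1$, let $\HB(\Omega)$ consist of the harmonic functions whose gradient is $p$-integrable against $\dist(\cdot,\Gamma)^{(1-s)p-1}$. Wei and Zinsmeister proved the identities
\[
 \Tr\HB(\Omega_i)=\Bes=\Tr\HB(\Omega_e)
\]
for radial-Lipschitz and chord-arc curves in certain ranges of $(s,p)$. We give a necessary and sufficient condition, valid for every rectifiable Jordan curve and every $(s,p)$. The curve must be chord-arc, and the harmonic measure of each side must satisfy a packing condition if $sp\ge1$, and a weighted isoperimetric inequality on the graph of dyadic arcs if $sp<1$. In the second case the identities can hold even though the Dirichlet problem is not uniquely solvable.

We also determine the exact set of pairs $(s,p)$ for which the identities hold on all chord-arc curves. It is described by the universal integral means spectrum, contains its edges, and is strictly larger than the best range known before.
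\end{abstract}

\tableofcontents

\section*{AI disclosure}
The proofs and the text of this paper were produced by an AI system.

\section{Introduction and statement of the results}

\subsection{Introduction}
Let $\Gamma\subset\mathbb C$ be a rectifiable Jordan curve. Its two sides in the Riemann sphere are denoted by $\Omega_i$ and $\Omega_e\ni\infty$, and $\Omega$ stands for either of them. Fix $1<p<\infty$ and $0<s<1$, and put
\[
 \delta(z)=\dist(z,\Gamma),\qquad \alpha=(1-s)p-1,\qquad \sigma=s-\frac1p,\qquad p'=\frac p{p-1}.
\]
We compare the weighted energy and the Douglas seminorm,
\[
 \En(u)^p=\int_\Omega|\nabla u|^p\delta^\alpha\,dA,\qquad
 \sn f^p=\iint_{\Gamma\times\Gamma}\frac{|f(x)-f(y)|^p}{|x-y|^{1+sp}}\,|dx|\,|dy|.
\]
The space $\HB(\Omega)$ consists of the functions of finite energy that are harmonic in $\Omega$, including at $\infty$ if $\Omega=\Omega_e$. The space $\Bes$ consists of the functions in $L^p(\Gamma)$ with finite seminorm. Elements of $\HB(\Omega)$ have boundary values almost everywhere; see Section~\ref{sub:trace}. On the unit circle, one has the classical \emph{trace identities}
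\begin{equation}\label{identity}
 \Tr\HB(\Omega_i)=\Bes=\Tr\HB(\Omega_e),
\end{equation}
and the Poisson extension $\mathcal P_\Omega$ satisfies the \emph{Poisson estimate}
\begin{equation}\label{poisson}
 \En(\mathcal P_\Omega f)\le C\sn f\qquad\text{for all Lipschitz $f$ on $\Gamma$}.
\end{equation}

Which other curves have these properties? Recall that $\Gamma$ is a quasicircle if any two points $x,y\in\Gamma$ are joined by a subarc of diameter at most $C|x-y|$. It is chord-arc if the same holds with length in place of diameter. On the critical line $sp=1$, the interior, exterior and boundary seminorms are equivalent exactly on chord-arc curves \cite{LS,WZ1,WZ2}.

Away from this line, Wei and Zinsmeister \cite{WZ} showed that the inclusion $\Tr\HB(\Omega)\subset\Bes$ singles out the chord-arc curves among rectifiable quasicircles. They proved \eqref{identity} and \eqref{poisson} for radial-Lipschitz curves when $|\sigma|\le1/2$, and for chord-arc curves when $1/p\le s<1/2+1/(2p)$. Related ranges of well-posedness are due to Jerison and Kenig \cite{JK} for Lipschitz domains, and to Barton, Mayboroda and Pacati \cite{BMP} for domains with Ahlfors regular boundary.

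The closest work to ours is the sequel \cite{WZ3}. There, \eqref{poisson} on a chord-arc domain is shown to be equivalent to a B\'ekoll\'e--Bonami condition on the Riemann map. Using the recent solution of Brennan's conjecture \cite{OAI,BIPS}, the authors obtain the trace identity on every bounded chord-arc domain in the band
\begin{equation}\label{band}
 1-U(1/p')\le s\le U(1/p),\qquad
 U(x)=\begin{cases}x+\frac12,&x\le\frac14,\\ 2\sqrt x-x,&x>\frac14.\end{cases}
\end{equation}
They also construct a chord-arc domain on which \eqref{poisson} fails for $p=2$ and $s\in\{1/50,49/50\}$.

These results leave open both the class of curves satisfying \eqref{identity} and the optimal range for chord-arc curves. A criterion for \eqref{poisson} does not settle the first question. When $sp<1$, a harmonic function of finite energy need not be the Poisson extension of its trace, so the trace map can be onto while \eqref{poisson} fails.

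\subsection{Statement of main theorems}
We write $a\lesssim b$ for $a\le Cb$, and $a\asymp b$ for $a\lesssim b\lesssim a$. Unless stated otherwise, constants may depend on $\Gamma$, $s$ and $p$. Set
\[
 q=\begin{cases}p,&sp\ge1,\\ p',&sp<1,\end{cases}\qquad \tau=q|\sigma|\in[0,q-1).
\]
If $sp\ne1$, the pair $(s,p)$ and its \emph{dual pair} $(1-s,p')$ give the same $q$ and $\tau$.

Starting from a fixed point, cut $\Gamma$ into $2^n$ closed arcs of equal length. These are the dyadic arcs of generation $n\ge0$, and $\mathcal D$ denotes the collection of all of them. Two distinct dyadic arcs are \emph{neighbors}, written $J\sim J'$, if they intersect and their generations differ by at most one. For $\F\subset\mathcal D$, let $\partial\F$ be the set of arcs in $\F$ that have a neighbor outside $\F$.

Let $\omega$ be the harmonic measure of $\Omega$ with a fixed pole, let $|J|$ denote the length of $J$, and define
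\[
 \mu(J)=\frac{\omega(J)^q}{|J|^{\tau}},\qquad \mu(\F)=\sum_{J\in\F}\mu(J).
\]
We consider two conditions on $\Omega$, an isoperimetric inequality and a Carleson packing condition:
\begin{align}
 \mu(\F)&\le C\mu(\partial\F)&&\text{for every finite }\F\subset\mathcal D\setminus\{\Gamma\},\tag{I}\label{I}\\
 \sum_{J\subset J_0}\mu(J)&\le C\mu(J_0)&&\text{for every }J_0\in\mathcal D.\tag{C}\label{C}
\end{align}
The maximal arcs of a family $\F\not\ni\Gamma$ belong to $\partial\F$. Hence \eqref{C} implies \eqref{I}, even for infinite families.

\begin{theo}\label{thm:main}
Let $\Gamma$ be a rectifiable Jordan curve, $1<p<\infty$ and $0<s<1$. The trace identities \eqref{identity} hold if and only if $\Gamma$ is chord-arc and both $\Omega_i$ and $\Omega_e$ satisfy
\[
 \begin{cases}\text{condition \eqref{C}},&\text{if }sp\ge1,\\ \text{condition \eqref{I}},&\text{if }sp<1.\end{cases}
\]
\end{theo}

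The curve is not assumed to be a quasicircle. Once it is known to be chord-arc, each side can be treated separately.

\begin{theo}\label{thm:side}
Let $\Gamma$ be chord-arc, and consider $\Tr:\HB(\Omega)\to\Bes$.
\begin{itemize}
\item[\rm(1)] This operator is injective if $sp\ge1$, and has dense range if $sp<1$.
\item[\rm(2)] Its range is closed if and only if \eqref{I} holds.
\item[\rm(3)] Its bijectivity, condition \eqref{C}, and the Poisson estimate \eqref{poisson} are equivalent. When they hold, $\Bes\subset L^1(\omega)$ and the inverse of $\Tr$ is $\mathcal P_\Omega$.
\end{itemize}
\end{theo}

The equivalence of \eqref{C} and \eqref{poisson} is a dyadic form of the criterion in \cite[Theorems~3.1 and~4.2]{WZ3}. The main new assertion is (2). It comes from a description of the obstruction to solving the Dirichlet problem that is valid for all parameters. Let $D^q(\mu)$ be the Banach space of real sequences $c=(c_J)_{J\in\mathcal D}$ with
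\[
 \|c\|_{D^q(\mu)}^q=|c_\Gamma|^q+\sum_{J}\sum_{J'\sim J}|c_J-c_{J'}|^q\mu(J)<\infty.
\]
On a chord-arc curve, neighbors have comparable weights, so $L^q(\mu)\subset D^q(\mu)$.

\begin{theo}\label{thm:defect}
Let $\Gamma$ be chord-arc. If $sp\ge1$, then
\[
 \Bes\big/\Tr\HB(\Omega)\ \cong\ D^q(\mu)\big/L^q(\mu),
\]
with equivalent quotient seminorms. If $sp<1$, the space of functions in $\HB(\Omega)$ with zero trace is isomorphic to the dual of $D^q(\mu)/\overline{L^q(\mu)}$.
\end{theo}

The idea of the proof is to divide a Green potential by the Green function. The quotient satisfies a gradient estimate on every chord-arc domain, even when the potential does not. It plays the role of the coefficient of the singular term in Kondrat'ev's theory of corners \cite{Kon,Gri}. For polygons, our criteria reproduce the picture familiar from that theory, and show that \eqref{I} is strictly weaker than \eqref{C}.

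\begin{cor}\label{cor:polygon}
Let $\Gamma$ be a polygon. Let $\Lambda$ be the set of numbers $\pi/\vartheta$, where $\vartheta$ runs through the angles of $\Omega_i$ and $\Omega_e$ that exceed $\pi$. Then \eqref{poisson} holds on both sides if and only if $|\sigma|<\min\Lambda$. The identities \eqref{identity} hold if and only if $\sigma<\min\Lambda$ and $-\sigma\notin\Lambda$.
\end{cor}

Thus, for a single curve, the region of validity of \eqref{identity} in the $(1/p,s)$-plane need not be connected or centrally symmetric.

We turn to the range common to all chord-arc curves. Let $\mathcal S$ be the class of univalent functions on the unit disk $\D$ with $f(0)=0$ and $f'(0)=1$. The universal integral means spectrum is
\[
 \mathsf B(t)=\sup_{f\in\mathcal S}\limsup_{r\uparrow1}\frac{\log M_t(f,r)}{\log\frac1{1-r}},\qquad
 M_t(f,r)=\int_0^{2\pi}|f'(re^{i\theta})|^t\,d\theta.
\]

\begin{theo}\label{thm:range}
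For $1<p<\infty$ and $0<s<1$, the following are equivalent.
\begin{itemize}
\item[\rm(i)] The identities \eqref{identity} hold on every chord-arc curve.
\item[\rm(ii)] The estimate \eqref{poisson} holds on both sides of every chord-arc curve.
\item[\rm(iii)] $\tau+\mathsf B(-\tau)\le q-1$.
\end{itemize}
If {\rm(iii)} fails, there is a chord-arc curve, smooth except at one point, for which $\Tr\HB(\Omega_i)$ is not closed in $\Bes$.
\end{theo}

The function $\mathsf B$ is finite, convex and nonnegative, and $\mathsf B(0)=0$. Hence $\tau+\mathsf B(-\tau)=q-1$ has a unique positive root $\tau_q$, and (iii) reads
\[
 \frac1p-\frac{\tau_{p'}}{p'}\le s\le\frac1p+\frac{\tau_p}p.
\]
By \cite{OAI,BIPS}, we have $\mathsf B(t)=|t|-1$ for $t\le-2$, and $\mathsf B(t)<t^2/4$ for $-2<t<0$. Therefore
\[
 \tau_q=q/2\quad(q\ge4),\qquad \tau_q>2\sqrt q-2\quad(1<q<4).
\]
So the band \eqref{band} is optimal along its straight edges, and at no point of its curved edges. These facts about $\mathsf B$ are not used in our proofs. We do not obtain a closed formula for $\tau_q$ when $q<4$. By Theorem~\ref{thm:range}, finding one is the same problem as finding $\mathsf B$ on $(-2,0)$.

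Section~\ref{sec:prelim} fixes notation and recalls the standard facts we need. Section~\ref{sec:chordarc} shows that \eqref{identity} forces the chord-arc condition. Section~\ref{sec:green} estimates Green potentials and proves Theorem~\ref{thm:defect}. From it, Section~\ref{sec:iso} derives Theorems~\ref{thm:main} and~\ref{thm:side} and Corollary~\ref{cor:polygon}. Theorem~\ref{thm:range} is proved in Section~\ref{sec:range}.

\section{Notation and preliminary results}\label{sec:prelim}
Our function spaces are real and contain the constants. Estimates are applied to complex functions through their real and imaginary parts.

\subsection{Traces on a rectifiable curve}\label{sub:trace}
An inversion centered in $\Omega_i$ carries $\Omega_e$ to a bounded Jordan domain. It is bi-Lipschitz near $\Gamma$ and preserves harmonic measure. It changes Besov seminorms, and energies of harmonic functions, by bounded factors \cite[Proposition~2.4]{WZ}. In statements about one side we may therefore assume that $\Omega$ is bounded.

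Let $\varphi:\D\to\Omega$ be conformal, with $z_0=\varphi(0)$ the pole of $\omega$. Put
\[
 \rho(z)=1-|z|^2,\qquad \ell=\rho|\varphi'|,\qquad W=\rho^\alpha|\varphi'|^{-\sigma p}=\rho^{p-2}\ell^{-\sigma p}.
\]
Koebe's theorem gives $\ell\asymp\delta\circ\varphi$, so
\begin{equation}\label{pullback}
 \En(u)^p\asymp\int_\D|\nabla V|^p\,W\,dA,\qquad V=u\circ\varphi.
\end{equation}
Since $\alpha<p-1$, H\"older's inequality gives, for $\xi\in\T=\partial\D$,
\[
 \int_{1/2}^1|\nabla V(r\xi)|\,dr\lesssim\sup_{0<r<1}|\varphi'(r\xi)|^\sigma
 \Big(\int_{1/2}^1|\nabla V(r\xi)|^pW(r\xi)\,dr\Big)^{1/p}.
\]
As $\Gamma$ is rectifiable, $\varphi'\in H^1$ has finite nonzero radial limits almost everywhere, and $\omega$ has the same null sets as arclength \cite[Chapter~6]{Pom}. Thus $V$ has radial limits almost everywhere when $u\in\HB(\Omega)$. These limits define $\Tr u$. The same inequality shows that $\Tr$ is continuous from the Banach space $\HB(\Omega)$, normed by $\En(u)+|u(z_0)|$, to the topology of convergence in measure.

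\subsection{Whitney boxes and harmonic measure}\label{sub:boxes}
For the rest of this section, $\Omega$ is a bounded chord-arc domain. To accommodate the inversion, we allow $\mathcal D$ to be the image of the dyadic arcs of $\T$ under any bi-Lipschitz parametrization of $\Gamma$. This parametrization extends to a bi-Lipschitz map $\Phi$ of the plane \cite{Tuk}.

If $J=\Phi(I)$ has generation $n$, let $Q_J$ be the image under $\Phi$ of the open $2^{-n}/100$-neighborhood of
\[
 \{r\xi:\ \xi\in I,\ 1-2^{-n}\le r\le1-2^{-n-1}\}.
\]
These boxes cover $\Omega$ with bounded overlap, and two distinct boxes meet exactly when their arcs are neighbors. Poincar\'e's inequality holds with constant $C|J|$ on $Q_J$, and on $Q_J\cup Q_{J'}$ when $J\sim J'$. Fix a smooth partition of unity $(\eta_J)$ subordinate to $(Q_J)$, with $|\nabla\eta_J|\lesssim1/|J|$.

The map $\varphi$ extends quasiconformally to the plane, so $\varphi$ and $\varphi^{-1}$ are quasisymmetric. Comparing with a nearest boundary point, we obtain for $z,\zeta\in\D$
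\begin{equation}\label{qs}
 |\zeta-z|\lesssim\rho(z)\quad\Longleftrightarrow\quad|\varphi(\zeta)-\varphi(z)|\lesssim\ell(z).
\end{equation}
Either condition implies $\rho(\zeta)\lesssim\rho(z)$ and $\ell(\zeta)\lesssim\ell(z)$.

Let $K=\varphi(\{|z|\le1/2\})$. Choose a smooth positive function $g$ on $\Omega$ that equals the Green function $\log(1/|\varphi^{-1}|)$ outside $K$. Then $(g\circ\varphi)/\rho$ is smooth and positive on $\overline\D$. For $z\in Q_J$ and $x\in J$, the numbers $\delta(z)$, $|z-x|$ and $\diam J$ are comparable, and $\varphi^{-1}$ preserves this relation. Hence
\begin{equation}\label{boxes}
 \delta\asymp|J|,\qquad g\asymp\omega(J),\qquad|\nabla g|\lesssim g/\delta\qquad\text{on }Q_J.
\end{equation}
Quasisymmetry also shows that $\omega$ is doubling. In particular, $\mu(J)\asymp\mu(J')$ for $J\sim J'$. Moreover, there is $\theta_0<1$ such that $\omega(J')\le\theta_0\,\omega(J)$ whenever $J'$ is a child of $J$.

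\subsection{Weighted Sobolev spaces}\label{sub:sobolev}
Write $\|\cdot\|$ for the norm of $L^p(\Omega,\delta^\alpha dA)$. Let $X$ be the Banach space of functions $v\in W^{1,p}_{\rm loc}(\Omega)$ with finite norm $\|\nabla v\|+\|v\|_{L^p(K)}$. We use three standard facts.
\begin{itemize}
\item[(a)] The Sobolev trace maps $X$ boundedly onto $\Bes$. For harmonic functions it is the nontangential limit, so it agrees with the trace of Section~\ref{sub:trace}. Lipschitz functions are dense in $\Bes$.
\item[(b)] The kernel $X_0$ of the trace is the closure of $C_c^\infty(\Omega)$ in $X$. It equals $\{v\in X:\|v/\delta\|<\infty\}$, and $\|v/\delta\|\lesssim\|\nabla v\|$ on $X_0$.
\item[(c)] The weight $\delta^\alpha$ belongs to $A_p(\mathbb C)$. Hence Calder\'on--Zygmund operators are bounded on $L^p(\mathbb C,\delta^\alpha dA)$ \cite{CoF}.
\end{itemize}
For (a) and (c), see \cite[Sections~1--3 and Appendix~A]{WZ}. The map $\Phi$ reduces (b) to the disk. There it follows from the one-dimensional Hardy inequality on radii and a cutoff argument.

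Norm $X_0$ by $\|\nabla v\|$; this space is reflexive. Let $X_0^{1-s,p'}$ be the corresponding space for the dual pair, whose weight is $\delta^{-\alpha/(p-1)}$, and let $Y$ be the dual of $X_0^{1-s,p'}$. By the Hahn--Banach theorem, $Y$ consists of the distributions $\dv H$ with $\|H\|<\infty$, and carries the quotient norm. The Laplacian is bounded from $X$ to $Y$. We denote its restriction by
\[
 \Delta_{s,p}:X_0\to Y.
\]
The adjoint of $\Delta_{s,p}$ is $\Delta_{1-s,p'}$.

\section{The chord-arc condition: necessity in Theorem \ref{thm:main}}\label{sec:chordarc}

\begin{prop}\label{prop:chordarc}
A rectifiable Jordan curve that satisfies \eqref{identity} for one pair $(s,p)$ is chord-arc.
\end{prop}

Assume \eqref{identity}. By Section~\ref{sub:trace} and the closed graph theorem,
\begin{equation}\label{traceineq}
 \sn{\Tr u}\lesssim\En(u),\qquad u\in\HB(\Omega),
\end{equation}
on both sides. A rectifiable quasicircle satisfying \eqref{traceineq} is chord-arc \cite[Theorem~1.1(2)]{WZ}. It therefore suffices to prove that $\Gamma$ is a quasicircle.

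If $sp=1$, then \eqref{pullback} and the case of the circle show that each $u\in\HB(\Omega)$ is the Poisson extension of its trace. By the open mapping theorem, the interior and exterior energies of a boundary function are comparable. For the critical energies, this is known to characterize quasicircles; see \cite[Section~1]{WZ2}.

For $sp\ne1$ we use only \eqref{traceineq}. Let $L_x(t)$ be the length of $\Gamma\cap B(x,t)$. Since $\Gamma$ is connected,
\begin{equation}\label{lower}
 L_x(t)\ge t/4\qquad(x\in\Gamma,\ 0<t\le2\diam\Gamma).
\end{equation}

\subsection{The supercritical case \texorpdfstring{$sp>1$}{sp>1}}
By \eqref{lower} and Jensen's inequality, the means of $f$ over two nested disks centered on $\Gamma$, with radii comparable to $t$, differ by at most $Ct^\sigma\sn f$. Summing over dyadic radii, we obtain for continuous $f$
\begin{equation}\label{morrey}
 |f(a)-f(b)|\lesssim|a-b|^\sigma\sn f.
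\end{equation}
We shall deduce that any two points of $\Gamma$ are joined by a short curve in $\Omega$. For Sobolev embeddings, implications of this kind go back to \cite{BK}. Here the test functions must be harmonic.

Let $\Omega$ be bounded, and fix distinct points $a,b\in\Gamma$. Let $\psi$ map the strip $\Sigma=\{|\operatorname{Im}\zeta|<1\}$ conformally onto $\Omega$, with $\psi(-\infty)=a$ and $\psi(+\infty)=b$. Put $h=(\psi')^\sigma$, and $d_k=|\psi'(k)|$ for $k\in\mathbb Z$. Koebe's theorem gives $|\psi''/\psi'|\le4$ on $\R$. Therefore $|h(x)/h(k)-1|\le e^{4|x-k|}-1$ for real $x$, and for a large absolute constant $N$,
\begin{equation}\label{gauss}
 \operatorname{Re}\int_\R\frac{h(x)}{h(k)}e^{-N(x-k)^2}dx\ge\frac12\sqrt{\frac\pi N}.
\end{equation}
Given a finitely supported sequence $c_k\ge0$, define a holomorphic function $F$ on $\Omega$ by
\[
 (F\circ\psi)'(\zeta)=h(\zeta)\sum_k\frac{c_k}{h(k)}e^{-N(\zeta-k)^2}.
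\]
As in \eqref{pullback}, the weight on $\Sigma$ is comparable to $|h|^{-p}(1-|\operatorname{Im}\zeta|)^\alpha$. Since $\alpha>-1$, we get
\[
 \En(F)^p\lesssim\sum_kc_k^pd_k^{-\sigma p}.
\]

The function $F$ is continuous on $\overline\Omega$. To see this, write $\psi(\zeta)=\varphi_1(\tanh(\pi\zeta/4))$, with $\varphi_1:\D\to\Omega$ conformal. The Gaussians decay faster than any exponential, so $(F\circ\varphi_1)'$ is the product of $(\varphi_1')^\sigma$ and a bounded function. Hence it belongs to $H^1$.

Now \eqref{gauss}, \eqref{morrey} and \eqref{traceineq} give
\[
 \sum_kc_k\lesssim|F(b)-F(a)|\lesssim|a-b|^\sigma\Big(\sum_kc_k^pd_k^{-\sigma p}\Big)^{1/p}.
\]
Take $c_k=d_k^{\sigma p'}$ for $|k|\le n$ and let $n\to\infty$. This yields $\sum_kd_k^{\sigma p'}\lesssim|a-b|^{\sigma p'}$. Since $0<\sigma p'<1$,
\[
 \operatorname{length}\psi(\R)\asymp\sum_kd_k\lesssim|a-b|.
\]

Apply this to $\Omega_i$ and to the inverted domain of $\Omega_e$. When $|a-b|$ is small, we obtain a crosscut of each side that joins $a$ to $b$ and has length at most $C|a-b|$. Together they form a Jordan curve that separates the two components of $\Gamma\setminus\{a,b\}$. The enclosed component has diameter at most $C|a-b|$. Hence $\Gamma$ is a quasicircle.

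\subsection{The subcritical case \texorpdfstring{$sp<1$}{sp<1}}
For distinct $a,b\in\Gamma$, let $F_{a,b}$ be a branch of $\log\frac{z-a}{z-b}$ on $\Omega$. It extends continuously to $\Gamma\setminus\{a,b\}$. Put
\[
 M(r)=1+\sup\{L_x(t)/t:\ x\in\Gamma,\ t\ge r\}<\infty.
\]
For $\varepsilon\le t\le2\diam\Gamma$, the set $\{z\in B(x,t):\delta(z)<\varepsilon\}$ has area at most $C\varepsilon L_x(3t)$. Indeed, by \eqref{lower}, a maximal $\varepsilon$-separated subset of $\Gamma\cap B(x,2t)$ has at most $CL_x(3t)/\varepsilon$ points. Far from $\Gamma$ we have $\delta(z)\asymp|z-x|$. Consequently,
\begin{equation}\label{volume}
 \int_{B(x,t)}\delta^\beta dA\lesssim t^{\beta+2}M(t)\qquad(x\in\Gamma,\ t>0,\ -1<\beta<0).
\end{equation}
For $\beta\ge0$ the same bound holds without $M(t)$. Summing over dyadic annuli around $a$ and $b$, and using $sp<1<p$, we find on either side
\begin{equation}\label{logenergy}
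 \En(F_{a,b})^p\lesssim|a-b|^{1-sp}\qquad\text{if $\alpha\ge0$ or $M$ is bounded}.
\end{equation}

\medskip\noindent\textbf{Step 1: $M$ is bounded.}
Fix $x\in\Gamma$ and $r<\diam\Gamma/10$. For $2r\le t\le5r$, let $a(t)$ be the first point of $\Gamma$ after $x$ with $|a(t)-x|=t$. Then $|z-a(t)|\ge\max\{\delta(z),\,||z-x|-t|\}$, so
\[
 \int_{2r}^{5r}\!\int_{B(x,10r)}\frac{\delta(z)^\alpha}{|z-a(t)|^p}\,dA\,dt
 \lesssim\int_{B(x,10r)}\delta^{-sp}dA\lesssim r^{2-sp}M(r).
\]
Choose $t_1\in[2r,3r]$ and $t_2\in[4r,5r]$ at which the inner integral is at most $Cr^{1-sp}M(r)$. Put $a=a(t_1)$, $b=a(t_2)$ and $F=F_{a,b}$. Outside $B(x,10r)$ we have $|F'(z)|\lesssim r|z-x|^{-2}$. With \eqref{volume}, this gives
\begin{equation}\label{goodlog}
 \En(F)^p\lesssim r^{1-sp}M(r).
\end{equation}

Let $E=\Gamma\cap B(x,r)$. The M\"obius function $e^F$ is bounded on $E$ by an absolute constant. Hence, for $y,y'\in E$,
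\[
 |F(y)-F(y')|\gtrsim|e^{F(y)}-e^{F(y')}|=\frac{|a-b|\,|y-y'|}{|y-b|\,|y'-b|}\asymp\frac{|y-y'|}r,
\]
and so
\[
 \sn F^p\gtrsim r^{-p}\iint_{E\times E}|y-y'|^\alpha\,|dy|\,|dy'|.
\]

Suppose that $\alpha\ge0$. For each $y$, the set $E\setminus B(y,r/4)$ has length at least $r/2$, because $y'\mapsto|y'-x|$ maps $E$ onto $[0,r)$. Hence $\sn F^p\gtrsim r^{-sp}L_x(r)$. By \eqref{traceineq} and \eqref{logenergy}, $L_x(r)\lesssim r$.

Suppose that $\alpha<0$. Then $\sn F^p\gtrsim r^{-1-sp}L_x(r)^2$, so \eqref{traceineq} and \eqref{goodlog} give $(L_x(r)/r)^2\lesssim M(r)$. We conclude as in \cite{WZ,WZ2}. Taking the supremum over $x$ and $r\ge\varepsilon$ yields $(M(\varepsilon)-1)^2\lesssim M(\varepsilon)$, uniformly in $\varepsilon$.

In both cases $M$ is bounded, so \eqref{logenergy} holds.

\medskip\noindent\textbf{Step 2: Straight crosscuts.}
Suppose that $a,b\in\Gamma$ and that the open segment $(a,b)$ lies in one side $\Omega$. Let $\gamma_1,\gamma_2$ be the two components of $\Gamma\setminus\{a,b\}$, and let $4R$ be the smaller of their diameters. We claim that $R\lesssim|a-b|$, and we may assume that $R\ge3|a-b|$.

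The principal branch of $\log\frac{z-a}{z-b}$ jumps by $2\pi i$ across $(a,b)$, and has modulus at most $1$ where $|z-a|\ge R$. On each of the two components of $\Omega\setminus(a,b)$, it differs from $F_{a,b}$ by a constant. The two constants differ by $2\pi i$. Hence $|F_{a,b}(y_1)-F_{a,b}(y_2)|\ge2\pi-2$ whenever $y_j\in\gamma_j\setminus B(a,R)$. Each $\gamma_j$ has length at least $R$ in the annulus $R\le|z-a|\le2R$. Therefore
\[
 R^{1-sp}\lesssim\sn{F_{a,b}}^p\lesssim|a-b|^{1-sp},
\]
which proves the claim.

Now let $x,y\in\Gamma$ be arbitrary. Each component of $[x,y]\setminus\Gamma$ is a straight crosscut of one of the two sides. Replace it by the subarc of smaller diameter with the same endpoints. By the claim, the result is a path in $\Gamma$ from $x$ to $y$ of diameter at most $C|x-y|$. This path contains one of the two subarcs joining $x$ and $y$. Thus $\Gamma$ is a quasicircle, and Proposition~\ref{prop:chordarc} is proved.

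\section{Green potentials: Theorem \ref{thm:defect}}\label{sec:green}
In this section $\Omega$ is a bounded chord-arc domain. We use quotients by subspaces that need not be closed, and $\cong$ denotes a linear bijection that preserves the quotient seminorms up to constants. A subspace is closed exactly when the quotient seminorm is a norm. It is dense exactly when that seminorm vanishes.

\subsection{From the trace to the Laplacian}
For a vector field $H\in C_c^\infty(\Omega)$, put
\[
 N_H=\tfrac1{2\pi}\log|\cdot|*\dv H,\qquad v_H=N_H-\mathcal P_\Omega(N_H|_\Gamma).
\]
Then $v_H$ is the Green potential that solves $\Delta v_H=\dv H$ and vanishes on $\Gamma$. By fact (c),
\begin{equation}\label{newton}
 \|\nabla N_H\|\lesssim\|H\|.
\end{equation}

\begin{lemma}\label{lem:reduction}
For every $(s,p)$, the operators $\Tr|_{\HB(\Omega)}$ and $\Delta_{s,p}$ have the same kernel, and
\[
 \Bes/\Tr\HB(\Omega)\cong Y/\Delta X_0.
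\]
\end{lemma}
\begin{proof}
By \eqref{newton} and density, $\Delta:X\to Y$ is onto. Its kernel is $\HB(\Omega)$. The trace maps $X$ onto $\Bes$, with kernel $X_0$. So both kernels in the statement equal $X_0\cap\HB(\Omega)$. By the open mapping theorem, both quotients are isomorphic to $X/(X_0+\HB(\Omega))$.
\end{proof}

\subsection{Dividing by the Green function}
Until the end of the proof of Lemma~\ref{lem:discrete}, we assume that $sp\ge1$, so that $q=p$. Let $Z$ be the Banach space of functions $a\in W^{1,p}_{\rm loc}(\Omega)$ with
\[
 \|a\|_Z=\|g\nabla a\|+\|a\|_{L^p(K)}<\infty,
\]
and let $Z_0=\{a\in Z:\|ga/\delta\|<\infty\}$. By \eqref{boxes} and fact (b), multiplication by $g$ is a bijection from $Z_0$ onto $X_0$. The following estimate is the key step.

\begin{lemma}\label{lem:key}
For every vector field $H\in C_c^\infty(\Omega)$, we have $\|v_H/g\|_Z\lesssim\|H\|$.
\end{lemma}
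\begin{proof}
\textbf{Step 1: Transfer to the disk.}
Identify vectors with complex numbers, and put $h=\overline{\varphi'}\cdot H\circ\varphi$. Then $\Delta(v_H\circ\varphi)=\dv h$ and $\|h\|_{L^p(W)}\asymp\|H\|$. The Green function $G_\D(z,\zeta)=\frac1{2\pi}\log\big|\frac{1-\bar z\zeta}{z-\zeta}\big|$ satisfies
\begin{equation}\label{kernel}
 4\pi\,\partial_\zeta G_\D(z,\zeta)=\frac1{z-\zeta}-\frac{\bar z}{1-\bar z\zeta}=\frac{\rho(z)}{(z-\zeta)(1-\bar z\zeta)}.
\end{equation}
Integration by parts gives $v_H\circ\varphi=\rho\operatorname{Re}b$, where
\[
 b(z)=\frac1{2\pi}\int_\D\frac{h(\zeta)}{(z-\zeta)(1-\bar z\zeta)}\,dA(\zeta).
\]
Since $\rho/(g\circ\varphi)$ is smooth on $\overline\D$, it suffices to prove
\begin{equation}\label{bgoal}
 \big\|\rho\,(|b|+|\nabla b|)\big\|_{L^p(W)}\lesssim\|h\|_{L^p(W)}.
\end{equation}

\textbf{Step 2: The local part.}
Cover $\D$ by disks $D_k=B(z_k,(1-|z_k|)/4)$ whose doubles have bounded overlap. On $2D_k$, both $\rho$ and $W$ are comparable to constants. On $D_k$, write $b=b_1+b_2$, where $b_1$ is the integral over $2D_k$.

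By \eqref{kernel}, $\rho b_1$ is the sum of two terms. One is a multiple of the Cauchy transform of $h\mathbf 1_{2D_k}$. The other has a kernel of size $O(\rho(z_k)^{-1})$, with gradient $O(\rho(z_k)^{-2})$. Young's inequality and the $L^p$ bound for the Beurling transform give
\[
 \|b_1\|_{L^p(D_k)}+\|\nabla(\rho b_1)\|_{L^p(D_k)}\lesssim\|h\|_{L^p(2D_k)}.
\]
The left side dominates $\|\rho(|b_1|+|\nabla b_1|)\|_{L^p(D_k)}$. Raise to the power $p$, multiply by $W(z_k)$, and sum over $k$. This bounds the contribution of the local parts to \eqref{bgoal}.

\textbf{Step 3: The distant part.}
For $z\in D_k$ and $\zeta\in\D\setminus2D_k$ we have $|z-\zeta|\asymp|1-\bar z\zeta|$. Hence
\begin{equation}\label{far}
 \rho(z)\big(|b_2(z)|+|\nabla b_2(z)|\big)\lesssim\rho(z)\int_\D\frac{|h(\zeta)|}{|1-\bar z\zeta|^3}\,dA(\zeta).
\end{equation}
We claim that
\begin{equation}\label{distortion}
 \ell(\zeta)\lesssim\ell(z)\,\frac{|1-\bar z\zeta|^2}{\rho(z)^2},\qquad z,\zeta\in\D.
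\end{equation}
Let $d=\min\{1,|1-\bar z\zeta|\}$, and choose $z^*\in[0,z]$ with $1-|z^*|=d$. Then $|\zeta-z^*|\le3d$, so $\ell(\zeta)\lesssim\ell(z^*)$ by \eqref{qs}. Koebe's distortion theorem gives $\ell(z^*)\lesssim\ell(z)(d/\rho(z))^2$. This proves \eqref{distortion}.

Since $\sigma\ge0$, the right side of \eqref{far}, multiplied by $\ell(z)^{-\sigma}$, is at most a constant times
\[
 \rho(z)^{1-2\sigma}\int_\D\frac{\ell(\zeta)^{-\sigma}|h(\zeta)|}{|1-\bar z\zeta|^{3-2\sigma}}\,dA(\zeta).
\]
By the Forelli--Rudin theorem \cite[Theorem~1.9]{HKZ}, the kernel $\rho(z)^\beta|1-\bar z\zeta|^{-2-\beta}$ defines a bounded operator on $L^p(\D,\rho^c\,dA)$ if $-p\beta<c+1<p$. Here $\beta=1-2\sigma$ and $c=p-2$. The condition becomes $2sp<2p+1$, which holds because $s<1$. As $W=\rho^{p-2}\ell^{-\sigma p}$, this completes the proof of \eqref{bgoal}.
\end{proof}

Let $a_J$ denote the mean of $a$ over $Q_J$. If $J'=J$ or $J'\sim J$, then \eqref{boxes} and Poincar\'e's inequality give
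\begin{equation}\label{local}
\begin{aligned}
 \frac{\mu(J)}{|J|^2}\int_{Q_J\cup Q_{J'}}|a-a_J|^p\,dA&\lesssim\int_{Q_J\cup Q_{J'}}|g\nabla a|^p\delta^\alpha dA,\\
 \frac{\mu(J)}{|J|^2}\int_{Q_J}|a|^p\,dA&\asymp\int_{Q_J}|ga/\delta|^p\delta^\alpha dA.
\end{aligned}
\end{equation}

\begin{prop}\label{prop:iso}
The map $a\mapsto\Delta(ga)$ is an isomorphism from $Z$ onto $Y$. Consequently, $\Delta_{s,p}$ is injective and $Y/\Delta X_0\cong Z/Z_0$.
\end{prop}
\begin{proof}
We have
\[
 \Delta(ga)=\dv(g\nabla a)+\nabla g\cdot\nabla a+a\Delta g.
\]
The last term is supported in $K$. The middle term is bounded by $C|g\nabla a|/\delta$, so it defines an element of $Y$ by Hardy's inequality for the dual pair. Hence the map is bounded. It is onto by Lemma~\ref{lem:key} and the density of $C_c^\infty(\Omega)$ in $L^p(\Omega,\delta^\alpha dA)$.

To prove injectivity, suppose that $a\in Z$ and that $u=ga$ is harmonic. Let $m_n$ be the maximum of $\omega(J)|a_J|$ over the arcs of generation $n$. Since $\sigma\ge0$, we have $\omega(J)^p\lesssim\mu(J)$. The right side of the first line of \eqref{local} tends to zero uniformly as $|J|\to0$. Comparing each arc with its parent, we obtain $m_{n+1}\le\theta_0m_n+o(1)$. Hence $m_n\to0$.

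By \eqref{local} again, the mean of $|u|$ over $Q_J$ tends to zero uniformly as $|J|\to0$. The mean value property shows that $u(z)\to0$ as $z\to\Gamma$. So $u=0$.
\end{proof}

\subsection{Discretization}
\begin{lemma}\label{lem:discrete}
$Z/Z_0\cong D^p(\mu)/L^p(\mu)$.
\end{lemma}
\begin{proof}
Put $\mathcal Ra=(a_J)$ and $\mathcal Ic=\sum_Jc_J\eta_J$. Replacing $K$ by $Q_\Gamma$ gives an equivalent norm on $Z$. On $Q_J$ we have
\[
 |\mathcal Ic-c_J|+|J|\,|\nabla\mathcal Ic|\lesssim\sum_{J'\sim J}|c_J-c_{J'}|.
\]
Together with \eqref{local}, this shows that $\mathcal R:Z\to D^p(\mu)$ and $\mathcal I:D^p(\mu)\to Z$ are bounded, with $\mathcal RZ_0\subset L^p(\mu)$ and $\mathcal IL^p(\mu)\subset Z_0$. The same estimates give
\[
 a-\mathcal I\mathcal Ra\in Z_0\quad(a\in Z),\qquad c-\mathcal R\mathcal Ic\in L^p(\mu)\quad(c\in D^p(\mu)).
\]
Thus $\mathcal R$ and $\mathcal I$ induce mutually inverse bounded maps between the quotients.
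\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:defect}]
For $sp\ge1$, combine Lemma~\ref{lem:reduction}, Proposition~\ref{prop:iso} and Lemma~\ref{lem:discrete}. For $sp<1$, the kernel of the trace is $\ker\Delta_{s,p}$. This is the annihilator of the range of $\Delta_{1-s,p'}$, and hence the dual of the quotient by the closure of that range. Proposition~\ref{prop:iso} and Lemma~\ref{lem:discrete}, applied to the dual pair, identify this quotient with $D^q(\mu)/\overline{L^q(\mu)}$.
\end{proof}

\section{Isoperimetry: Theorems \ref{thm:main}, \ref{thm:side} and Corollary \ref{cor:polygon}}\label{sec:iso}

\subsection{A discrete Hardy inequality}
Part (1) of the next lemma is the classical argument of Cheeger type for graphs; compare \cite{Dod}.

\begin{lemma}\label{lem:hardy}
Let $\Omega$ be a bounded chord-arc domain.
\begin{itemize}
\item[\rm(1)] $L^q(\mu)$ is closed in $D^q(\mu)$ if and only if \eqref{I} holds.
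\item[\rm(2)] $L^q(\mu)=D^q(\mu)$ if and only if \eqref{C} holds.
\end{itemize}
\end{lemma}
\begin{proof}
(1) By the open mapping theorem, $L^q(\mu)$ is closed if and only if
\begin{equation}\label{hardy}
 \|c\|_{L^q(\mu)}\lesssim\|c\|_{D^q(\mu)}
\end{equation}
for all $c\in L^q(\mu)$. By density, it is enough to consider finitely supported $c$. Taking $c=\mathbf 1_\F$ in \eqref{hardy} gives \eqref{I}.

Conversely, assume \eqref{I}, and let $c$ be finitely supported. We may suppose that $c_\Gamma=0$, since this changes both norms by at most $C|c_\Gamma|$. Apply \eqref{I} to $\F_t=\{J:|c_J|^q>t\}$ and integrate over $t>0$. With H\"older's inequality, this gives
\[
 \|c\|_{L^q(\mu)}^q\lesssim\sum_J\sum_{J'\sim J}\big||c_J|^q-|c_{J'}|^q\big|\,\mu(J)
 \lesssim\|c\|_{L^q(\mu)}^{q-1}\|c\|_{D^q(\mu)},
\]
which is \eqref{hardy}.

(2) Under \eqref{C}, the total mass is finite and \eqref{I} holds for infinite families as well. The same argument then proves \eqref{hardy} for bounded sequences. By truncation, it holds for every $c\in D^q(\mu)$.

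Conversely, if the two spaces coincide, then \eqref{hardy} holds on $D^q(\mu)$. Fix $J_0\in\mathcal D$ and $x\in J_0$, and put $r=|J_0|$. Define
\[
 d_J=\max_{y\in J}|y-x|,\qquad c_J=\min\{1,(2-d_J/r)_+\}.
\]
Then $c_J=1$ for $J\subset J_0$. If $J\sim J'$, then $|c_J-c_{J'}|\lesssim|J|/r$, and this difference vanishes unless $J\subset B(x,Cr)$ and $|J|\le Cr$. In each generation, the sum of $\omega(J)^q$ over such arcs is at most $\omega(B(x,Cr))^q\lesssim\omega(J_0)^q$. Since $q>\tau$, summing over the generations gives
\[
 \sum_J\sum_{J'\sim J}|c_J-c_{J'}|^q\mu(J)\lesssim\omega(J_0)^q\,r^{-\tau}=\mu(J_0).
\]
Finally, $c_\Gamma=0$ unless $r\gtrsim1$, and in that case $\mu(J_0)\gtrsim1$. So \eqref{hardy} yields \eqref{C}.
\end{proof}

\subsection{Proof of Theorems \ref{thm:side} and \ref{thm:main}}
We may assume that $\Omega$ is bounded. Let $sp\ge1$. The trace is injective by Lemma~\ref{lem:reduction} and Proposition~\ref{prop:iso}. By Theorem~\ref{thm:defect} and Lemma~\ref{lem:hardy}, it has closed range exactly when \eqref{I} holds, and it is onto exactly when \eqref{C} holds. The same statements hold for $\Delta_{s,p}$.

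Let $sp<1$. The previous case applies to the adjoint $\Delta_{1-s,p'}$, with the same weights $\mu$. Hence $\Delta_{s,p}$ has dense range. By the closed range theorem, its range is closed exactly when \eqref{I} holds, and it is bijective exactly when \eqref{C} holds. Lemma~\ref{lem:reduction} transfers these statements to the trace. Only the assertions about $\mathcal P_\Omega$ remain.

\medskip\noindent\textbf{Condition \eqref{C} implies the Poisson estimate.}
We first check that $\Tr^{-1}f=\mathcal P_\Omega f$ for Lipschitz $f$. If $sp>1$, this holds because elements of $\HB(\Omega)$ are continuous on $\overline\Omega$ \cite[Section~7.1]{WZ}. If $sp\le1$, it holds because $\mathcal P_\Omega f\in\mathcal B^{1/p}_{p,p}(\Omega)\subset\HB(\Omega)$, by the critical case of \cite[Theorem~1.7]{WZ}. Applying the bounded operator $\Tr^{-1}$ to $f$ minus its mean gives \eqref{poisson}.

Moreover, for Lipschitz $f$,
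\[
 \int_\Gamma|f|\,d\omega=(\Tr^{-1}|f|)(z_0)\lesssim\|f\|_{\Bes}.
\]
By density, $\Bes$ embeds continuously in $L^1(\omega)$, and $\Tr^{-1}=\mathcal P_\Omega$ on all of $\Bes$.

\medskip\noindent\textbf{The Poisson estimate implies \eqref{C}.}
From \eqref{poisson}, \eqref{newton} and fact (a), we get $\|\nabla v_H\|\lesssim\|H\|$ for $H\in C_c^\infty(\Omega)$. The Green function is symmetric, so
\[
 \int_\Omega\nabla v_H\cdot\widetilde H\,dA=\int_\Omega H\cdot\nabla v_{\widetilde H}\,dA.
\]
Hence the same bound holds for the dual pair. Since $v_H$ is continuous on $\overline\Omega$ and vanishes on $\Gamma$, it lies in both $X_0$ and $X_0^{1-s,p'}$. By density, both $\Delta_{s,p}$ and its adjoint are onto. So $\Delta_{s,p}$ is bijective, and \eqref{C} holds. This proves Theorem~\ref{thm:side}.

\medskip
By Theorem~\ref{thm:side}, the trace on a side of a chord-arc curve is onto exactly under \eqref{C} if $sp\ge1$, and exactly under \eqref{I} if $sp<1$. Together with Proposition~\ref{prop:chordarc}, this proves Theorem~\ref{thm:main}.

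\subsection{Polygons}
We prove Corollary~\ref{cor:polygon}. Fix a side $\Omega$. For a vertex $x$ with angle $\vartheta$, put $\lambda_x=\pi/\vartheta$. If $x$ is a vertex nearest to $J$, the Schwarz--Christoffel formula gives
\begin{equation}\label{SC}
 \mu(J)\asymp|J|^{q-\tau}d_J^{\,q(\lambda_x-1)},\qquad d_J=\max_{y\in J}|y-x|.
\end{equation}
Choose nested dyadic arcs $J_n(x)\ni x$ of generation $n$. Call these arcs, and their neighbors of the same generation, \emph{special}. Their weights are comparable to $2^{-nq(\lambda_x-|\sigma|)}$. Since $q-\tau>1$, the inequality in \eqref{C} holds for every nonspecial $J_0$. It follows that \eqref{C} holds if and only if $\lambda_x>|\sigma|$ at every vertex.

Let $\F\not\ni\Gamma$ be finite. A maximal nonspecial arc of $\F$ either lies in $\partial\F$ or has a special parent in $\F$. A special arc of $\F$ lies in $\partial\F$ unless the associated arc $J_n(x)$ belongs to $\F$. Hence
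\[
 \mu(\F)\lesssim\mu(\partial\F)+\sum_x\ \sum_{n:\,J_n(x)\in\F}2^{-nq(\lambda_x-|\sigma|)}.
\]
If $\lambda_x\ne|\sigma|$, the sum over a maximal block of consecutive indices $n$ is dominated by its two end terms. The corresponding arcs lie in $\partial\F$. So \eqref{I} holds if $\lambda_x\ne|\sigma|$ at every vertex.

Suppose instead that $\lambda_x=|\sigma|$. By \eqref{SC}, for small $t$ the arcs with $t\le d_J\le8t$ have total weight comparable to $1$. Fix a small $r$, and let $\F$ consist of the arcs of generation at most $m$ with $2^{-N}r\le d_J\le r$. The weight of its last generation tends to zero as $m\to\infty$. For large $m$ we thus have $\mu(\F)\gtrsim N$ and $\mu(\partial\F)\lesssim1$. Hence \eqref{I} fails. Since $|\sigma|<1$, only angles larger than $\pi$ matter, and the corollary follows from Theorems~\ref{thm:main} and~\ref{thm:side}.

\section{The sharp range for chord-arc curves: Theorem \ref{thm:range}}\label{sec:range}
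Put $\kappa=q-1-\tau>0$. We work with the uniform spectrum
\[
 \mathsf B^*(t)=\limsup_{r\uparrow1}\frac{\log\sup_{f\in\mathcal S}M_t(f,r)}{\log\frac1{1-r}}\ \ge\ \mathsf B(t).
\]
The principle that the two spectra agree is not new; compare \cite{Mak} and \cite[Theorem~3.7]{Ber}. For $t<0$ it will also follow from our construction.

\subsection{Sufficiency}
\begin{prop}\label{prop:suff}
If $\mathsf B^*(-\tau)\le\kappa$, then every bounded chord-arc domain satisfies \eqref{C}.
\end{prop}
\begin{proof}
Fix $J_0\in\mathcal D$ and $w_0\in\varphi^{-1}(Q_{J_0})$. Put
\[
 w(\zeta)=\frac{\zeta+w_0}{1+\bar w_0\zeta},\qquad
 f(\zeta)=\frac{\varphi(w(\zeta))-\varphi(w_0)}{\rho(w_0)\varphi'(w_0)}.
\]
Then $f\in\mathcal S$ and $\ell(w)=\ell(w_0)\rho(\zeta)|f'(\zeta)|$. Let $E=\varphi^{-1}\big(\bigcup_{J\subset J_0}Q_J\big)$. For $w\in E$, \eqref{qs} gives $|w-w_0|\lesssim\rho(w_0)$, and therefore $\rho(w)\asymp\rho(w_0)\rho(\zeta)$. By \eqref{boxes} and the invariance of $dA/\rho^2$,
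\begin{equation}\label{moment}
 \sum_{J\subset J_0}\mu(J)\asymp\int_E\rho^q\ell^{-\tau}\frac{dA}{\rho^2}
 \lesssim\mu(J_0)\int_\D\rho^{\kappa-1}|f'|^{-\tau}dA.
\end{equation}

To include the case of equality in the hypothesis, we use a device from \cite[Lemma~6.2]{WZ3}. For $b>1$, let $k(z)=\int_0^z(f')^b$. The Schwarzian derivatives satisfy
\[
 \operatorname{Sch}k-\operatorname{Sch}f=(b-1)\operatorname{Sch}f-\tfrac12b(b-1)(f''/f')^2.
\]
The classical bounds $\rho^2|\operatorname{Sch}f|\le6$ and $\rho|f''/f'|\le6$ give $\rho^2|\operatorname{Sch}k-\operatorname{Sch}f|\le24b(b-1)$.

By Ahlfors' theorem \cite{Ahl}, a locally univalent function on a quasidisk is univalent if its Schwarzian has sufficiently small hyperbolic norm. Apply this to $k\circ f^{-1}$ on $f(\D)$, which is similar to $\Omega$. We obtain $b>1$, independent of $J_0$, such that $k\in\mathcal S$. Choose $\kappa_1\in(\kappa,b\kappa)$. Then
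\[
 M_{-\tau}(f,r)=M_{-\tau/b}(k,r)\lesssim M_{-\tau}(k,r)^{1/b}\lesssim(1-r)^{-\kappa_1/b}.
\]
Since $\kappa_1/b<\kappa$, the last integral in \eqref{moment} is bounded independently of $J_0$.
\end{proof}

\subsection{Sharpness}
\begin{prop}\label{prop:sharp}
Let $\tau,\kappa>0$ and $q=1+\tau+\kappa$, and suppose that $\mathsf B^*(-\tau)>\kappa$. There is a bounded chord-arc domain, whose boundary is smooth except at one point, for which \eqref{I} fails and
\begin{equation}\label{diverge}
 \int_\D\rho^{\kappa-1}|\varphi'|^{-\tau}dA=\infty.
\end{equation}
\end{prop}

The construction is an iteration in the spirit of the dandelions of Carleson and Makarov \cite{CM}. We iterate only on a part of the boundary of small length, which keeps the curve chord-arc. We also stop each iteration after finitely many steps, which makes \eqref{I} fail and not only \eqref{C}. Let $\mathbb H$ be the upper half-plane.

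\begin{lemma}\label{lem:generator}
Under the assumptions of Proposition~\ref{prop:sharp}, there is a domain $U$, bounded by a smooth simple curve and equal to $\mathbb H$ outside $\frac12\D$, together with finitely many similarities $S_j$ of ratios $r_j$ and a number $m>0$, with the following properties.
\begin{itemize}
\item[\rm(1)] The disks $S_j(3\D)$ are disjoint and lie in $\frac12\D$, and $U\cap S_j(3\D)=S_j(\mathbb H\cap3\D)$.
\item[\rm(2)] Every positive harmonic function $v$ on $(U\cap3\D)\setminus\bigcup_jS_j(\overline\D)$ satisfies $v(S_j(2i))\ge m\,v(2i)$ for all $j$.
\item[\rm(3)] $\sum_jr_j\le1/2$ and $m^q\sum_jr_j^{-\tau}\ge2$.
\end{itemize}
\end{lemma}
\begin{proof}
In this proof, implicit constants depend only on $\tau$ and $q$. Fix $\kappa_1$ with $\kappa<\kappa_1<\mathsf B^*(-\tau)$. There are arbitrarily small $\varepsilon>0$ and functions $f\in\mathcal S$ with $M_{-\tau}(f,(1+\varepsilon)^{-1})\ge\varepsilon^{-\kappa_1}$. The function
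\[
 \psi(\zeta)=\frac1{f(1/\zeta)}+\frac{f''(0)}2=\zeta+O(1/\zeta)
\]
is univalent for $|\zeta|>1$. Since $|f(z)|\ge|z|/4$, we have $|\psi'(\zeta)|\le16|f'(1/\zeta)|$. The area theorem gives $|\psi(\zeta)-\zeta|\le1$ for $|\zeta|\ge2$, and hence $|\psi(\zeta)|\le3$ for $|\zeta|\le2$.

Let $\zeta_j=(1+\varepsilon)e^{ij\varepsilon}$ for $0\le j\le\pi/\varepsilon$. After replacing $\psi(\zeta)$ by $-\psi(-\zeta)$ if necessary, Koebe's distortion theorem gives
\begin{equation}\label{bigsum}
 \sum_j|\psi'(\zeta_j)|^{-\tau}\gtrsim\varepsilon^{-1-\kappa_1}.
\end{equation}
Discard the indices with $|\psi'(\zeta_j)|>1$. They contribute at most $4/\varepsilon$, so \eqref{bigsum} persists for small $\varepsilon$.

For a small absolute constant $c_0>0$, put
\[
 \widetilde S_j(z)=\psi(\zeta_j)-ic_0\varepsilon e^{ij\varepsilon}\psi'(\zeta_j)z.
\]
The map $z\mapsto\widetilde S_j^{-1}\big(\psi(\zeta_j-ic_0\varepsilon e^{ij\varepsilon}z)\big)$ is univalent in $|z|<1/c_0$, fixes $0$, and has derivative $1$ there. By taking $c_0$ small, we make it as close to the identity in $C^1(10\D)$ as we wish. The disks $\widetilde S_j(5\D)$ are then disjoint. In the coordinate $\widetilde S_j^{-1}$, the curve $\psi(\{|\zeta|=1+\varepsilon\})$ meets $5\D$ in the graph of a small function over the real axis. Multiply this function by a smooth cutoff that vanishes on $[-3,3]$ and equals $1$ outside $[-4,4]$. Doing this for every $j$ produces a smooth Jordan curve. Let $K_0$ be its closed interior. Put
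\[
 R_0=1+\varepsilon+\tfrac32c_0\varepsilon,\qquad
 \mathcal A=\{\zeta:\ R_0<|\zeta|<250,\ \operatorname{Im}\zeta>-\tfrac12\}.
\]
For small $c_0$, the set $\psi(\overline{\mathcal A})$ avoids $K_0$ and all the disks $\widetilde S_j(\overline\D)$.

Join $K_0$ to the line $\operatorname{Im}z=-10$ by a thin band along the curve $t\mapsto\psi(-it)$. Remove $K_0$ and the band from the half-plane $\operatorname{Im}z>-10$, and round the corners. This can be done inside $B(0,20)$, with the band and the rounding away from $\psi(\overline{\mathcal A})$ and from the disks $\widetilde S_j(5\D)$. Let $U$ be the image of the resulting domain under $P(z)=(z+10i)/100$, and let $S_j=P\circ\widetilde S_j$. Property (1) holds. Also $r_j=c_0\varepsilon|\psi'(\zeta_j)|/100$, so $\sum_jr_j\le1/2$.

If $v$ is as in (2), then $v\circ P\circ\psi$ is positive and harmonic on $\mathcal A$. The point $2i=P(190i)$ corresponds to a point of $\mathcal A$ within distance $1$ of $190i$. By Harnack's inequality, the value at $(R_0+\frac12)e^{ij\varepsilon}$ is at least $c\,v(2i)$. The disk of radius $\frac12$ about this point lies in $\mathcal A$. For small $c_0$, it contains $\psi^{-1}(\widetilde S_j(2i))$ at distance at least $c_0\varepsilon/4$ from its boundary. Harnack's inequality in this disk gives (2) with $m\asymp\varepsilon$. Finally, by \eqref{bigsum},
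\[
 m^q\sum_jr_j^{-\tau}\gtrsim\varepsilon^{q-\tau-1-\kappa_1}=\varepsilon^{\kappa-\kappa_1}.
\]
This proves (3) when $\varepsilon$ is small enough.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:sharp}]
\textbf{Step 1: Iteration.}
Let $U_0=\mathbb H$. Obtain $U_{n+1}$ from $U$ by replacing each $U\cap S_j(\D)$ with $S_j(U_n\cap\D)$. Each $\gamma_n=\partial U_n$ is a smooth simple curve that agrees with $\R$ outside $\frac12\D$. For a positive harmonic function $v$ on $U_n\cap3\D$, put
\[
 I_n(v)=\int_{U_n\cap3\D}v^q\dist(\cdot,\gamma_n)^{-\tau-2}dA.
\]
For $z\in3\D$, the points of $\gamma_n$ nearest to $z$ lie in $3\D$. Hence $\dist(S_j(z),\gamma_{n+1})\le r_j\dist(z,\gamma_n)$, and
\[
 I_{n+1}(v)\ge\sum_jr_j^{-\tau}I_n(v\circ S_j).
\]
Harnack's inequality gives $I_0(v)\ge c\,v(2i)^q$. By (2), (3) and induction,
\begin{equation}\label{growth}
 I_n(v)\ge c\,2^nv(2i)^q.
\end{equation}

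\textbf{Step 2: The chord-arc constants.}
Let $L_n$ be the length of $\gamma_n\cap\D$. Then $L_{n+1}\le L_1+L_n/2$, so $L=\sup_nL_n$ is finite.

We use the following observation. Suppose that a chord-arc curve $\gamma$ meets each of the disjoint disks $3B_k$ in a diameter. Replace the diameter of each $B_k$ by a crosscut of $B_k$ that has the same endpoints and is at most $L$ times as long. If two points $x,y$ of the new curve do not lie in the same $3B_k$, they are joined by a subarc of length at most $C|x-y|$, where $C$ depends only on $L$ and $\gamma$.

Indeed, if $x\in B_k$, then $|x-y|\ge\diam B_k$. So we may move $x$ along the curve to $\partial B_k$, at a cost of at most $L|x-y|$. Do the same for $y$. The new points lie on $\gamma$, at distance at most $3|x-y|$. The replacements lengthen an arc of $\gamma$ between them by a factor of at most $L$.

If two points of $\gamma_{n+1}$ lie in the same disk $S_j(3\D)$, the arc between them is similar to an arc of $\gamma_n$. By induction, the observation shows that the curves $\gamma_n$ are chord-arc with a common constant.

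\textbf{Step 3: The domain.}
Take a smooth bounded Jordan domain $\Omega_0$ with $\Omega_0\cap2\D=\mathbb H\cap2\D$. Put
\[
 t_k=2^{-k}/20,\qquad T_k(z)=2^{-k}+t_kz,\qquad B_k=T_k(\D),\qquad z_k=T_k(2i)\qquad(k\ge1).
\]
The disks $5B_k$ are disjoint. Let $b_k>0$ be the value at $z_k$ of the Green function of $\Omega_0\setminus\bigcup_j\overline{B_j}$ with pole $i$. Choose integers $n_k\ge k$ with $2^{n_k}b_k^q\ge1$.

Obtain $\Omega$ from $\Omega_0$ by replacing each $\Omega_0\cap B_k$ with $T_k(U_{n_k}\cap\D)$. Its boundary is a Jordan curve, smooth except at $0$, and it is chord-arc by Step~2. Let $G$ be the Green function of $\Omega$ with pole $z_0=i$. It is comparable to $g$ on $\Omega\cap\bigcup_k5B_k$. By \eqref{growth},
\begin{equation}\label{mass}
 \int_{\Omega\cap3B_k}g^q\delta^{-\tau-2}dA\gtrsim2^{n_k}G(z_k)^q\,t_k^{-\tau}.
\end{equation}
Since $G(z_k)\ge b_k$, the sum over $k$ diverges. Changing variables by $\varphi$ gives \eqref{diverge}.

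\textbf{Step 4: Failure of \eqref{I}.}
Take $p=q$ and $s=(1+\tau)/q$. Then $sp>1$ and $\alpha=\kappa-1$. Suppose that \eqref{I} holds. By Lemmas~\ref{lem:hardy} and~\ref{lem:discrete}, $Z_0$ is closed in $Z$. The closed graph theorem gives
\begin{equation}\label{conthardy}
 \|ga/\delta\|\lesssim\|a\|_Z,\qquad a\in Z_0.
\end{equation}
Let $\chi_k$ be a smooth cutoff that equals $1$ on $3B_k$, is supported in $4B_k$, and satisfies $|\nabla\chi_k|\lesssim1/t_k$. The boundary is smooth in $5B_k$, so $g/\delta$ is bounded on $\Omega\cap4B_k$. Hence $\chi_k\in Z_0$.

By \eqref{qs}, $g\lesssim G(z_k)$ on $\Omega\cap4B_k$, uniformly in $k$. For large $k$, the function $\chi_k$ vanishes on $K$, and \eqref{volume} gives
\[
 \|\chi_k\|_Z^q\lesssim G(z_k)^q\,t_k^{-q}\int_{4B_k}\delta^{\kappa-1}dA\lesssim G(z_k)^q\,t_k^{-\tau}.
\]
On the other hand, $\|g\chi_k/\delta\|^q$ is at least the left side of \eqref{mass}. Since $n_k\to\infty$, this contradicts \eqref{conthardy}.
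\end{proof}

\subsection{Proof of Theorem \ref{thm:range}}
The divergence \eqref{diverge} implies $\mathsf B(-\tau)\ge\kappa$. Proposition~\ref{prop:sharp} applies to every $\kappa$ with $0<\kappa<\mathsf B^*(-\tau)$, and $\mathsf B\ge0$. Hence $\mathsf B^*(-\tau)=\mathsf B(-\tau)$ for $\tau>0$. For $\tau=0$ both numbers vanish.

Now let $q$ and $\tau$ be determined by $(s,p)$, and let $\kappa=q-1-\tau$. If (iii) holds, Proposition~\ref{prop:suff} and inversion give \eqref{C} on both sides of every chord-arc curve. Theorem~\ref{thm:side}(3) then gives (ii), and it also shows that (ii) implies (i).

If (iii) fails, Proposition~\ref{prop:sharp} provides a chord-arc curve, smooth except at one point, whose interior violates \eqref{I}. By Theorem~\ref{thm:side}(2), the space $\Tr\HB(\Omega_i)$ is not closed in $\Bes$. In particular, (i) fails. This completes the proof.

\end{document}
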